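\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}

\title{Degree-3 sparsifiers for treedepth and pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every graph of treedepth $d$ and treewidth less than $t$ has a subcubic subgraph (a subgraph of maximum degree at most $3$) of treedepth $d/\mathrm{polylog}(t)$. We prove the same statement for pathwidth. The corresponding result for treewidth is due to Chekuri and Chuzhoy [SODA 2015]. For treedepth and pathwidth, the earlier bounds lose a factor of $t$ or, in terms of the parameter alone, a square root.

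As a corollary, treedepth has an excluded-minor approximation by subcubic graphs with only a polylogarithmic gap. No approximation by planar graphs can achieve this.

The main technical ingredients are an approximate min-max theorem for treedepth in terms of nested well-linked families, and an analysis of linkages that cannot be rerouted away from the members of such a family.
\end{abstract}

\section{Introduction}
The \emph{treedepth} $\td(G)$ of a graph $G$ is $0$ if $G$ is empty, is $1+\min_v \td(G-v)$ if $G$ is connected, and is the maximum over the components of $G$ otherwise. It is related to treewidth and pathwidth by $\tw(G)\le \pw(G)<\td(G)$. A basic question about each of the three parameters is which simple subgraphs witness that it is large, and how much is lost by passing to them.

Kawarabayashi and Rossman~\cite{KR} proved that a graph of treedepth $\Omega(k^5\log^2k)$ has treewidth at least $k$, or contains a subdivided complete binary tree of depth $k$ or a path of length $2^k$. Czerwi\'nski, Nadara, and Pilipczuk~\cite{CNP} lowered the bound to $\Omega(k^3)$ by proving the following.

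\begin{theorem}[\cite{CNP}]\label{thm:cnp}
Every graph $G$ contains a subcubic tree of treedepth $\Omega(\td(G)/(\tw(G)+1))$. Every tree of treedepth $d$ contains a subcubic tree of treedepth at least $0.43\,d$.
\end{theorem}

Groenland, Joret, Nadara, and Walczak~\cite{GJNW} proved an analogue for pathwidth, again losing a factor proportional to the treewidth. As long as the witness has to be a tree, a loss of this kind cannot be avoided. For treewidth itself, however, bounding the degree alone costs very little.

\begin{theorem}[Chekuri and Chuzhoy~\cite{CC}]\label{thm:cc}
There is a constant $\delta$ such that every graph of treewidth $k\ge2$ has a subcubic subgraph of treewidth $\Omega(k/\log^\delta k)$.
\end{theorem}

The degree bound is often what applications need. This is the case for the use of Theorem~\ref{thm:cnp} in linear colorings~\cite{CNP,KOPS}, and for the use of Theorem~\ref{thm:cc} in the study of induced minors~\cite{BHKM,Kor}. Taking the better of the two theorems gives a subcubic subgraph of treedepth about $\sqrt{\td(G)}$, up to polylogarithmic factors. Hickingbotham~\cite{Hic} obtained the same square-root bound for pathwidth. These are the best previous bounds that we know of.

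\paragraph*{Our results.}
We show that the factor of treewidth in Theorem~\ref{thm:cnp} is due to acyclicity and not to the degree bound. In the following statements $G$ is a graph with at least one edge, $t=\tw(G)+1$, and $\delta$ is the constant of Theorem~\ref{thm:cc}.

\begin{theorem}\label{thm:td}
The graph $G$ has a subcubic subgraph of treedepth $\Omega(\td(G)/\log^{\delta+7}t)$.
\end{theorem}

\begin{theorem}\label{thm:pw}
The graph $G$ has a subcubic subgraph of pathwidth $\Omega(\pw(G)/\log^{\delta+6}t)$.
\end{theorem}

The loss depends only on the treewidth, however large the treedepth or the pathwidth may be. Since $t\le\td(G)$, and since deleting a vertex lowers treedepth by at most one, we obtain the following.

\begin{corollary}\label{cor:approx}
There is a constant $C$ such that for every $d\ge2$, every graph of treedepth at least $Cd\log^{\delta+7}d$ has a connected subcubic subgraph of treedepth exactly $d$.
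\end{corollary}

Such a subgraph has fewer than $3^d$ vertices, so for each $d$ this is a finite list of obstructions. The list cannot be made much simpler. Degree $2$ does not suffice, as complete binary trees show. Neither does any proper minor-closed class, because the subgraphs of $K_n$ in such a class have treedepth $\Oh(\sqrt n)$~\cite{AST}.

A contraction argument of Korhonen~\cite{Kor} turns our theorems into statements about induced subgraphs.

\begin{corollary}\label{cor:induced}
For every $\Delta$ there is a constant $c$ such that the following holds for $\pi\in\{\td,\pw\}$. If $G$ has maximum degree at most $\Delta$, then it has an \emph{induced} subcubic subgraph $H$ with $\pi(H)\ge\pi(G)/(c\log^c t)$.
\end{corollary}

The proof of Theorem~\ref{thm:td} starts from an approximate min-max theorem (Theorem~\ref{thm:towers}). Informally, a \emph{tower} of width $w$ is a graph with many disjoint towers of one smaller height that cannot be pulled apart by much fewer than $w$ vertices. Up to a factor of $\Oh(\log^2t)$, the treedepth equals the larger of $t$ and the maximum of width times height over all towers.

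It is natural to apply Theorem~\ref{thm:cc} at each level of a tower. The difficulty is that the paths used at one level run through the lower levels. Taking the union over all levels gives unbounded degree, while sparsifying again at each level multiplies the losses. We instead preserve the passing paths exactly, as a linkage between two sets. Either the linkage can be rerouted to free a tower a few levels lower, or it stays spread over a long sequence of towers. In the latter case the paths through that sequence themselves provide the gain in treedepth.

\medskip
Section~\ref{sec:prelims} contains preliminaries. In Section~\ref{sec:brambles} we show how to attach paths to a subcubic graph. Towers are constructed in Section~\ref{sec:towers}, and linkages that resist rerouting are analyzed in Section~\ref{sec:locked}. Theorem~\ref{thm:td}, Theorem~\ref{thm:pw}, and Corollary~\ref{cor:induced} are proved in Sections~\ref{sec:td}, \ref{sec:pw}, and~\ref{sec:induced}.

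\section{Preliminaries}\label{sec:prelims}
Logarithms are binary, ``disjoint'' means vertex-disjoint, and $N(Z)$ is the set of vertices outside $Z$ with a neighbor in $Z$. The letter $\pi$ stands for $\td$ or $\pw$. Both parameters are minor-monotone, are attained on a component, and drop by at most one when a vertex is deleted. A \emph{separation} is a pair $(C,D)$ of vertex sets covering the graph, with no edge between $C\setminus D$ and $D\setminus C$. Its \emph{separator} is $C\cap D$ and its \emph{order} is $|C\cap D|$. We use Menger's theorem, and the submodularity of the order and of $|N(\cdot)|$.

\begin{lemma}\label{lem:root}
Let $J_0$ be a connected subcubic subgraph of a connected graph $Q$. Let $T\subseteq V(Q)$ be a single vertex or a nonempty set disjoint from $J_0$. Then there is a connected subcubic $J\subseteq Q$ with $\pi(J)\ge\pi(J_0)-1$ that has exactly one vertex in $T$, and this vertex has degree at most $1$ in $J$.
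\end{lemma}
\begin{proof}
Take a shortest path from $T$ to $J_0$, ending in $v$. If $J_0-v$ is nonempty, add a component of $J_0-v$ with maximum $\pi$ and one edge from $v$ to it.
\end{proof}

\paragraph*{Brambles.}
A \emph{bramble} is a nonempty family of connected subgraphs, any two of which intersect or are joined by an edge. Its \emph{order} is the minimum size of a set meeting all its elements. The maximum order of a bramble is the treewidth plus one~\cite{ST}. The \emph{$\pi$-depth} of a bramble is the minimum of $\pi$ over its elements.

\begin{lemma}\label{lem:gain}
If a bramble has order at least $g$ and $\td$-depth at least $\rho$, then the component containing it has treedepth at least $\rho+g-1$.
\end{lemma}
\begin{proof}
This is clear for order $1$. Otherwise delete a vertex that lowers the treedepth of the component, and apply induction to the elements avoiding that vertex.
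\end{proof}

\paragraph*{Linkages.}
A \emph{linkage} $F$ is a set of disjoint oriented paths; one-vertex paths are allowed. We also write $F$ for their union. A \emph{rerouting of $F$ in} a graph $Q$ is a linkage contained in $F\cup Q$ with the same set of first vertices and the same set of last vertices as $F$. The pairing of the ends may change.

The \emph{hull} $Q^F$ is the union of $Q$ and, for each path of $F$ that meets $Q$, its subpath between its first and last vertex in $Q$. The parts before and after this subpath are pendant in $F\cup Q$. Hence every rerouting $F'$ of $F$ in $Q$ keeps these parts and the paths that miss $Q$, and the rest of $F'$ lies in $Q^F$. In particular, if $R\subseteq Q$, then $R^{F'}\subseteq Q^F$ and every rerouting of $F'$ in $R$ is a rerouting of $F$ in $Q$.

A vertex set is \emph{well-linked} if any two of its subsets of the same size $k$ are joined by $k$ disjoint paths.

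\paragraph*{The cut-matching game.}
This game is played on a set of even size $n$. In each round the cut player splits the set into two halves, and the matching player answers with any perfect matching between them. Khandekar, Rao, and Vazirani~\cite{KRV} proved that the cut player can ensure the following within $\Oh(\log^2n)$ rounds: in the multigraph formed by all the matchings, every set $X$ with $|X|\le n/2$ is left by at least $|X|/2$ edges. (Their strategy is randomized. As the game is finite, a deterministic one exists as well.)

\paragraph*{Standing notation.}
It suffices to prove the theorems for connected $G$. Until the end of Section~\ref{sec:pw} we fix such a $G$ with $t=\tw(G)+1\ge2$, and all graphs considered are subgraphs of $G$. We fix the following numbers.
\begin{itemize}
\item $L=10\lceil\log t\rceil$ and $m=2^L\ge t^{10}$. Note that $0.9^L\,t<1$.
\item $\sigma=\Oh(\log^\delta t)$ is such that every nonempty $U\subseteq G$ has a subcubic subgraph $W$ with $\tw(W)+1\ge(\tw(U)+1)/\sigma$. It exists by Theorem~\ref{thm:cc}.
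\item $\nu=\Oh(\log^2t)$ is an integer, at least $5$, such that $\nu$ rounds of the game suffice for all even $n\le t$.
\end{itemize}
A \emph{width} is a power of two $w$ with $1\le w\le t$. Whenever a width $w$ is given, we put
\[ g=\frac{w}{64\nu\sigma}. \]

\section{Attaching paths to subcubic graphs}\label{sec:brambles}
Let $\cB$ be a bramble in a graph $U$. We repeatedly use the following observation: a vertex set $Z$ that contains one element of $\cB$ contains every element that avoids $N(Z)$.

A \emph{shore} of a set $Y\subseteq V(U)$ is a set $Z\subseteq V(U)\setminus Y$ that contains an element of $\cB$. The \emph{rank} of $Y$ is the minimum of $|N(Z)|$ over its shores, and is infinite if there are none. If the order of $\cB$ exceeds $|Y|$, then $V(U)\setminus Y$ is a shore, so the rank is at most $|Y|$. This is the bramble version of the rank function of a tangle~\cite{GMX}, and the next lemma is a form of the standard uncrossing argument for it.

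\begin{lemma}\label{lem:core}
Suppose that $Y$ has rank $j$ and $\cB$ has order more than $2j$. Then there is a shore $Z$ with $|N(Z)|=j$, called the \emph{core} of $Y$, that is contained in every shore with $j$ neighbors.

Furthermore, for every set $S$ that meets $Z$ there is a set $S'$ with $|S'|<|S|$ such that any two (possibly equal) vertices of $Y$ joined by a path in $U-S'$ are joined by a path in $U-S$.
\end{lemma}
\begin{proof}
Let $Z_1,Z_2$ be shores with $j$ neighbors. Some element avoids $N(Z_1)\cup N(Z_2)$, and so lies in both. Thus $Z_1\cap Z_2$ and $Z_1\cup Z_2$ are shores, and by submodularity both have $j$ neighbors. This gives the core $Z$.

Put $X=N(Z)$, $D=Z\cup X$, and $S_D=S\cap D$. If $|S_D|>j$, take $S'=(S\setminus D)\cup X$. A path between vertices of $Y$ that avoids $S'$ avoids $D$, and hence avoids $S$.

Otherwise some element avoids $S_D\cup X$, and so lies in $Z$. Let $C$ be the vertex set of the component of $U[D]-S_D$ that contains it. Then $C\setminus X$ is a shore properly contained in $Z$, and its neighbors lie in $S_D\cup(C\cap X)$. Hence $|S_D|+|C\cap X|>j$, that is, $|X\setminus C|<|S_D|$. Take $S'=(S\setminus D)\cup(X\setminus C)$. Consider a path in $U-S'$ between vertices of $Y$. If it avoids $D$, then it avoids $S$. Otherwise its first and last vertex in $D$ belong to $X\cap C$, and we replace the part between them by a path in $C$.
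\end{proof}

Our first application shows that a thin linkage can be added to a subcubic graph at a small cost.

\begin{lemma}\label{lem:plug}
Let $F$ be a linkage with $k\ge0$ paths, and let $W$ be a subcubic graph with a bramble $\cB$ of order $p>4k$. Then there are a rerouting $F'$ of $F$ in $W$ and a subgraph $W'\subseteq W$ such that $F'\cup W'$ is subcubic and the elements of $\cB$ contained in $W'$ form a bramble of order at least $p-2k$ in $W'$.
\end{lemma}
\begin{proof}
Let $A$ and $B$ be the sets of first and last vertices of $F$. Choose $F'$ with the fewest edges outside $W$. Let $Z$ be the core of $A\cup B$ in $U=W\cup F'$, so $|N(Z)|\le2k$.

Let $e$ be an edge of $U$ that is not in $W$, and let $v$ be an end of $e$. By the choice of $F'$, some set $S$ with $|S|<k$ separates $A$ from $B$ in $U-e$. Then $S\cup\{v\}$ separates them in $U$. If $v\in Z$, then Lemma~\ref{lem:core} gives such a separator of size less than $k$, which is impossible. So all edges of $U$ at vertices of $Z$ belong to $W$, and we can take $W'=W[Z\cap V(W)]$.
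\end{proof}

The second application is a rooted form of Theorem~\ref{thm:cc}. A set $Y$ is \emph{$q$-linked} in $U$ if for every $S$ with $|S|<q$, some component of $U-S$ contains more than half of $Y$. These components form a bramble of order at least $q$.

\begin{lemma}\label{lem:rooted}
If $Y$ is $q$-linked in $U$ and $q\ge8\sigma$, then some subcubic subgraph of $U$ has a bramble of order at least $q/(8\sigma)$ all of whose elements meet $Y$.
\end{lemma}
\begin{proof}
We may assume that $Y$ ceases to be $q$-linked when any vertex outside $Y$ is deleted. Take a subcubic $W\subseteq U$ with a bramble $\cB$ of order $p\ge q/\sigma\ge8$. Put $s=\lfloor(p-1)/2\rfloor$, so that $p>2s$ and $s/3\ge p/8$.

First we show that $Y$ has rank more than $s$. Otherwise pick a vertex $v$ in its core. There is a set $S$ with $|S|<q$ such that no component of $U-(S\cup\{v\})$ contains more than half of $Y$. Lemma~\ref{lem:core} replaces $S\cup\{v\}$ by a set of size less than $q$ with the same property, a contradiction.

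Now choose an inclusion-minimal pair $(Y',U')$ such that $Y'\subseteq Y$, the graph $U'$ is a spanning subgraph of $U$ containing $W$, and $Y'$ has rank at least $s$ in $U'$. The rank is exactly $s$. Indeed, for $y\in Y'$ the set $Y'\setminus\{y\}$ has a shore $Z'$ with fewer than $s$ neighbors, and $Z'\setminus\{y\}$ is a shore of $Y'$ with at most $s$ neighbors. Let $Z$ be the core of $Y'$ in $U'$ and let $X=N(Z)$.

Every edge of $U'$ with an end in $Z$ belongs to $W$. Indeed, if $e$ is not in $W$, then $Y'$ has a shore $Z'$ with fewer than $s$ neighbors in $U'-e$. The edge $e$ has exactly one end $u$ in $Z'$. So $Z'\setminus\{u\}$ is a shore with at most $s$ neighbors in $U'$, and therefore contains $Z$.

There are $s$ disjoint paths from $Y'$ to $X$ in $U'-Z$. Otherwise there would be a separator $S$ of size less than $s$, and the vertices reachable from $Z$ in $U'-S$ would form a shore with too few neighbors. Let $T_x$ be the path that ends in $x\in X$. List the neighbors of $x$ in $Z$ as $x^1,x^2,x^3$, with repetitions if necessary.

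For $S\subseteq Z$ with $|S|\le s$, let $\beta(S)$ be the component of $U'[Z]-S$ that contains the elements of $\cB$ avoiding $S\cup X$. There is $c\in\{1,2,3\}$ such that $\beta(S)$ meets $\{x^c:x\in X\}$ whenever $|S|<s/3$. Otherwise let $S$ be the union of three counterexamples. Then $\beta(S)$ has no neighbor in $X$, so it is a shore with at most $|S|<s$ neighbors, a contradiction.

Let $H$ be the union of $U'[Z]$, the paths $T_x$, and the edges $xx^c$. It is subcubic. For each $S\subseteq Z$ with $|S|<s/3$, extend $\beta(S)$ by the paths $T_x$ attached to it in $H$. The resulting connected graphs meet $Y$ and pairwise intersect. A set meeting all of them can be moved into $Z$ by replacing its vertices on $T_x$ by $x^c$, so it has at least $s/3$ vertices.
\end{proof}

Next we build a subcubic graph that is attached to many subgraphs while leaving them intact. The cut-matching game is a standard way of exploiting a well-linked set (see~\cite{CC}). Here it matters that the matching player may answer arbitrarily, because rerouting changes the pairing.

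\begin{lemma}\label{lem:hub}
Let $w$ be a width with $g\ge1$, and let $\cE_0,\dots,\cE_\nu$ be families of connected subgraphs of a graph $Q$. Suppose that for all $j\ge1$ and $R\in\cE_j$, every linkage in $Q$ with $w/2$ paths has a rerouting in $R$ that is disjoint from some subgraph of $R$ belonging to $\cE_{j-1}$. Let $R_1,\dots,R_w\in\cE_\nu$ be disjoint, and let vertices $x_i\in V(R_i)$ form a well-linked set in $Q$.

Then there are subgraphs $R_i'\subseteq R_i$ in $\cE_0$, edges $z_iy_i$ of $R_i$ with $y_i\in V(R_i')$ and $z_i\notin V(R_i')$, and a subcubic graph $W\subseteq Q$ such that
\begin{itemize}
\item $W$ contains no vertex of $R_i'$ other than $y_i$, and no edge at $y_i$ other than $z_iy_i$;
\item $W$ has a bramble of order at least $g$, each element of which contains some $y_i$.
\end{itemize}
\end{lemma}
\begin{proof}
Start with $R_i'=R_i$ and play $\nu$ rounds of the game on $\{x_1,\dots,x_w\}$. In each round, take a linkage between the two halves chosen by the cut player. For $i=1,\dots,w$ in turn, reroute it in $R_i'\in\cE_j$ and replace $R_i'$ by a subgraph from $\cE_{j-1}$ that the new linkage avoids. As the graphs $R_i$ are disjoint, later reroutings still avoid this subgraph. Answer with the pairing of the final linkage.

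At the end, all $\nu$ linkages avoid every $R_i'$. In particular $x_i\notin V(R_i')$. Let $T_i$ be a shortest path in $R_i$ from $x_i$ to $R_i'$, with last edge $z_iy_i$. Let $U$ be the union of the linkages and the paths $T_i$. By Lemma~\ref{lem:rooted}, it suffices to show that $\{y_1,\dots,y_w\}$ is $w/(8\nu)$-linked in $U$.

A set $S$ with $|S|<w/(8\nu)$ meets fewer than $w/8$ paths of the linkages. Delete the corresponding edges from the multigraph of the game. Some remaining component has more than $3w/4$ vertices. Otherwise some union of components would have between $w/4$ and $3w/4$ vertices, and at least $w/8$ deleted edges would leave it. Since $S$ meets fewer than $w/8$ paths $T_i$, more than $w/2$ vertices $y_i$ lie in one component of $U-S$.
\end{proof}

Suppose that in this situation we are given connected subcubic graphs $J_i\subseteq R_i'$ that contain $y_i$ with degree at most $2$. Then $W\cup\bigcup_iJ_i$ is subcubic. Adding to each element of the bramble the graphs $J_i$ that it meets gives the \emph{extended bramble}. Its order is still at least $g$, since in a hitting set any vertex of $J_i$ can be replaced by $y_i$.

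\section{Towers}\label{sec:towers}
Let $w$ be a width. A \emph{$w$-system} in a connected graph $Q$ consists of $m$ disjoint connected subgraphs (the \emph{children}), one vertex in each child (its \emph{pin}), and a partition of the pins into \emph{batches} of size $w$. We require that for any two batches, possibly equal, any $k$ pins of one are joined to any $k$ pins of the other by $k$ disjoint paths in $Q$.

The next lemma finds a width that is proportional, up to a chosen factor, to the loss in $\pi$ from $Q$ to its children.

\begin{lemma}\label{lem:scale}
Let $M>2L$ be an integer and let $Q$ be connected with $\pi(Q)\ge2Mt$. Then there are integers $a\le t$ and $\theta\ge\pi(Q)-2Ma$, and a width $w$ with $w\le a<4w$, such that:
\begin{itemize}
\item[(a)] no bramble in $Q$ has order at least $2a$ and $\pi$-depth more than $\theta$;
\item[(b)] for $r>\theta$ and $j\ge0$, every subgraph of $Q$ with $\pi\ge r+2aj$ contains $2^j$ disjoint connected subgraphs with $\pi\ge r$;
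\item[(c)] $Q$ has a $w$-system whose children have $\pi\ge\theta+(M-2L)a$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a bramble $\cB$ in $Q$, of order $a$ and $\pi$-depth $\rho$, that maximizes $\rho+Ma$. Then $a\le t$, and the bramble $\{Q\}$ shows that $\rho+Ma\ge\pi(Q)$. Put $\theta=\rho-Ma\ge\pi(Q)-2Ma\ge0$. Statement~(a) follows from the maximality.

For~(b), consider a subgraph with $\pi\ge r+2a$. Its connected subgraphs with $\pi\ge r$ cannot all be met by fewer than $2a$ vertices. By~(a) they do not form a bramble, so two of them are disjoint. Now use induction on $j$.

For~(c), put $r=\rho-2aL=\theta+(M-2L)a$. Let $\cM$ be a largest family of disjoint connected subgraphs of $Q$ with $\pi\ge r$. By~(b), every element of $\cB$ contains $m$ disjoint such subgraphs. It therefore meets at least $m$ members of $\cM$, as otherwise an exchange would enlarge $\cM$. If $a=1$, take $w=1$ and any $m$ members with arbitrary pins.

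Otherwise let $w$ be the largest power of two with $2w\le a$. We choose the pins one at a time, so that the current batch $I$ always has rank $|I|$. Suppose that $|I|<w$ and that fewer than $m$ members of $\cM$ have been used. The core of $I$ contains an element of $\cB$, so it contains a vertex $x$ of an unused member. No shore of $I\cup\{x\}$ contains that core, so $I\cup\{x\}$ has rank $|I|+1$. We take this member as a child with pin $x$. When $|I|=w$, we start a new batch.

It remains to check the linkage condition. Let $|S|<w$, and let $C$ be the vertex set of the component of $Q-S$ that contains the elements avoiding $S$. For every batch $I$, some element avoids $S\cup I$. So $C\setminus I$ is a shore of $I$, and its neighbors lie in $S\cup(C\cap I)$. As $I$ has rank $w$, we get $|I\setminus C|\le|S|$. Thus any $k>|S|$ pins of a batch include a vertex of $C$, and Menger's theorem finishes the proof.
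\end{proof}

A \emph{$w$-tower of height $0$} is any connected graph. A \emph{$w$-tower of height $\ell+1$} is a connected graph with a $w$-system whose children are $w$-towers of height $\ell$. Its \emph{descendants} are itself, its children, their children, and so on. A connected supergraph of a tower is again a tower of the same height. Let $\ell_w(Q)$ be the largest height with which a connected graph $Q$ is a $w$-tower.

\begin{theorem}\label{thm:towers}
Let $\tau=\max\{t,\ \max_w w\,\ell_w(G)\}$, where $w$ ranges over the widths. Then
\[ \tau/8\le\td(G)\le\Oh(\tau\log^2t). \]
\end{theorem}
\begin{proof}
Put $M=2L+1$. For the upper bound we show by induction that every connected $Q$ satisfies
\[ \td(Q)\le2Mt+8M\sum_{w}w\,\ell_w(Q). \]
We may assume that $\td(Q)\ge2Mt$. Lemma~\ref{lem:scale} gives a $w$-system whose children have treedepth at least $\td(Q)-8Mw$. Let $R$ be a child minimizing $\ell_w(R)$. Then $\ell_w(Q)\ge\ell_w(R)+1$, and $\ell_{w'}(Q)\ge\ell_{w'}(R)$ for all widths $w'$. So the inequality for $R$ implies the one for $Q$. The upper bound follows, as there are at most $1+\log t$ widths.

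For the lower bound, recall that $\td(G)\ge t$. It remains to show that $\td(Q)\ge\rho+w/8$ whenever $Q$ has a $w$-system with children of treedepth at least $\rho$. For $w\le8$ this holds because $Q$ is connected and has two disjoint children. Let $w>8$, fix a batch $I$, and let $|S|<w/4$. Since $I$ is well-linked, no union of components of $Q-S$ contains between $w/4$ and $3w/4$ vertices of $I$. So one component contains more than $3w/4$ of them, and hence entirely contains more than half of the corresponding children. These components form a bramble of order at least $w/4$, and Lemma~\ref{lem:gain} applies.
\end{proof}

\section{Locked linkages}\label{sec:locked}
Let $\cM$ be a family of disjoint connected subgraphs of a graph $Q$. A linkage with $k\ge1$ paths is \emph{locked by $\cM$} (in $Q$) if, in each of its reroutings in $Q$, every member of $\cM$ meets more than $0.9k$ paths.

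Suppose that the paths of a linkage $F$ that meet $Q$ form a nonempty linkage not locked by $\cM$. Then we can reroute them in $Q$, keep the other paths of $F$, and pass from $Q$ to a member of $\cM$ that meets at most $0.9$ times as many paths. We call this a \emph{descent step}. If $F$ has at most $t$ paths, then after at most $L$ consecutive descent steps no path meets the current subgraph.

We now show that a family locking a linkage is arranged along it. Given a linkage, write $R\prec R'$ if on each of its paths every vertex of $R$ comes before every vertex of $R'$. Obtaining such an order from a minimal linkage is a device from proofs of the grid theorem~\cite{DJGT}.

\begin{lemma}\label{lem:order}
If a linkage with $k$ paths is locked by $\cM$ in $Q$, then there are a rerouting $F$ of it in $Q$ and a linear order on $\cM$ with the following property. Every interval of at least $4kn$ members contains $R_1,\dots,R_n$ such that, with respect to $F$,
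\begin{itemize}
\item $R_i\prec R_j$ for $i<j$;
\item with at most $2k$ exceptions in total, the members $R$ before the interval satisfy $R\prec R_i$ for all $i$, and the members $R$ after it satisfy $R_i\prec R$ for all $i$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $F$ with the fewest edges outside the members of $\cM$. Let $A$ and $B$ be its sets of first and last vertices, and let $U=F\cup\bigcup\cM$. A \emph{cut} is a separation $(C,D)$ of $U$ of order $k$ with $A\subseteq C$ and $B\subseteq D$. Its separator has exactly one vertex on each path of $F$. The earlier vertices of the path lie in $C\setminus D$, and the later ones in $D\setminus C$. By submodularity the cuts form a lattice, with least element $(A,V(U))$ and greatest element $(V(U),B)$. Fix a maximal chain $(C_0,D_0),(C_1,D_1),\dots$ in it.

We claim that every $R\in\cM$ meets some separator $C_i\cap D_i$. Let $v$ be the first vertex of $R$ on some path of $F$. If $v\in A$, take $i=0$. Otherwise the edge $e$ preceding $v$ belongs to no member. By the choice of $F$, fewer than $k$ vertices separate $A$ from $B$ in $U-e$. Together with $v$ they form the separator of a cut $(C,D)$. Take the first $i$ with $v\in C_i$. If $v\notin D_i$, then the cut
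\[ \big((C\cup C_{i-1})\cap C_i,\ (D\cap D_{i-1})\cup D_i\big) \]
has $v$ in its separator and extends the chain, a contradiction.

Assign such an index $i$ to each member, and sort the members by their indices. Consider any split of this order into an initial and a final part. Take the cut assigned to a member next to the split, and discard the at most $k$ members that meet its separator. The remaining initial members lie strictly on its first side, and the remaining final members strictly on its second side. So $R\prec R'$ for all remaining initial $R$ and final $R'$.

Divide the given interval into $2n$ consecutive groups of at least $2k$ members. Apply the last paragraph at all $2n+1$ group boundaries. At most $(2n+1)k$ members are discarded, so at least $n$ groups keep a member. Choose $R_1,\dots,R_n$ from $n$ such groups. The exceptions are the members discarded at the two outer boundaries.
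\end{proof}

The next lemma says that many members are bottlenecks for every linkage passing them, however thick it is.

\begin{lemma}\label{lem:neck}
In the order of Lemma~\ref{lem:order}, every interval of at least $4k^2(n+2k)$ members contains $n$ members with the following property. If the paths of a linkage $F^+$ in $Q$ start in distinct members before the interval and end in distinct members after it, then each of the $n$ members is disjoint from fewer than $4k$ paths of $F^+$.
\end{lemma}
\begin{proof}
Let $F,A,B$ be as above. No rerouting avoids a member $R$. So there is a set $Z_R$ with $|Z_R|<k$ such that $Z_R\cup V(R)$ separates $A$ from $B$ in $F\cup Q$. Some path $P_R\in F$ avoids $Z_R$, and this path meets $R$. By Lemma~\ref{lem:order} and the pigeonhole principle, the interval contains $R_1,\dots,R_{n+2k}$ as in that lemma, all with the same path $P_R=P$. We show that every $R_i$ with $k<i\le k+n$ has the required property.

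Put $Z=Z_{R_i}$ and $\Gamma=(F\cup Q)-(Z\cup V(R_i))$. Some $R_h$ with $h<i$ avoids $Z$. It is joined to $A$ in $\Gamma$ by an initial part of $P$.

Let $R$ be a member before the interval that avoids $Z$ and is not an exception. More than $0.8k$ paths of $F$ meet both $R$ and $R_h$. As $|Z|<k$, one of them has at most one vertex in $Z$. This path starts in $A$, then meets $R$, and then meets $R_h$, all before any vertex of $R_i$. So it joins $R$ in $\Gamma$ either to $A$ or to $R_h$. In both cases $R$ is joined to $A$ in $\Gamma$. Symmetrically, the members after the interval that avoid $Z$ and are not exceptions are joined to $B$ in $\Gamma$.

There is no path from $A$ to $B$ in $\Gamma$. Hence a path of $F^+$ that avoids $R_i$ meets $Z$, or has an end in a member meeting $Z$, or has an end in an exception. There are fewer than $k+k+2k$ such paths.
\end{proof}

\section{Proof of Theorem~\ref{thm:td}}\label{sec:td}
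Fix a width $w$ with $g\ge20$. In the next three lemmas, ``tower'' means $w$-tower and ``depth'' means $\td$-depth. We prove the following statement by induction.

\begin{quote}
$\mathsf P(\ell,\rho)$: Let $Q$ be a tower of height at least $\ell$, and let $F$ be a nonempty linkage with at most $w/2$ paths, each meeting $Q$. Then there are a rerouting $F^*$ of $F$ in $Q$ and a connected graph $J\subseteq Q^F$ meeting $F^*$ such that $F^*\cup J$ is subcubic and $\td(J)\ge\rho$.
\end{quote}

The statement $\mathsf P(0,1)$ holds with $J$ a single vertex. We first show that a locked linkage yields a gain proportional to its number of paths.

\begin{lemma}\label{lem:cable}
Assume $\mathsf P(\ell,\rho)$. Let $Q$ be a tower of height more than $\ell$. Let $F$ be a linkage with $k\le w/2$ paths that is locked by a set of at least $w^5$ children of $Q$. Then there are a rerouting $F^*$ of $F$ in $Q$ and a graph $H\subseteq Q^F$ such that $F^*\cup H$ is subcubic, and $H$ has a bramble of order at least $k/2$ and depth at least $\rho$ whose elements meet $F^*$.
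\end{lemma}
\begin{proof}
Since $w^5\ge4k^5$, Lemma~\ref{lem:order} lets us replace $F$ by a rerouting and find a sequence of $k^4$ children in which earlier ones precede later ones under $\prec$. Divide it into $k$ consecutive \emph{windows} of $k^3$ children each.

A \emph{rung} in a child, for two distinct paths of $F$, is a path in that child that joins them and has no internal vertex on $F$. Children are connected. So the pairs with a rung in a child $R$ form a connected graph on the set $F_R$ of paths meeting $R$.

Consider one window. For every pair of paths, mark the first $k$ children of the window with a rung for this pair (or all of them, if there are fewer). Fewer than $k^3$ children are marked. Choose an unmarked child $R$ and call it \emph{active}. Choose a spanning tree on $F_R$ consisting of pairs with a rung in $R$. Each of its fewer than $k$ edges has a rung in at least $k$ earlier children of the window. So we can select one rung for each edge, all in distinct children of the window before $R$. Finally, apply $\mathsf P(\ell,\rho)$ to $R$ and $F_R$, obtaining a rerouting $F_R^*$ and a graph $J_R\subseteq R^F$.

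Do this in all windows. By the order $\prec$, the hulls of the active children are disjoint from each other and from all other children of the sequence. Replace the part of $F$ inside each such hull $R^F$ by the corresponding part of $F_R^*$, from the first window to the last. Each replacement only permutes the final parts of the current paths, so the result is a rerouting $F^*$ of $F$. Moreover, for each active $R$, the vertices at which the paths of $F_R$ first meet $R$ lie on distinct paths of $F^*$. We call them the \emph{entries} of $R$. There are more than $0.9k$ of them.

The \emph{column} of a window with active child $R$ is the union of
\begin{itemize}
\item the selected rungs of the window;
\item for each $P\in F_R$, the subpath from its first vertex in a child of the window to its entry;
\item the part of $F_R^*$ inside $R^F$, and the graph $J_R$.
\end{itemize}
The rungs connect the subpaths in the second item, each path in the third item starts at an entry, and $J_R$ meets one of these paths. So each column is connected and has treedepth at least $\rho$. The $k$ columns are disjoint by the order $\prec$.

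Let $H\subseteq Q^F$ be the union of the columns and the part of $F^*$ inside $Q^F$. At a vertex of the hull of an active child $R$, all edges of $F^*\cup H$ belong to the subcubic graph $F_R^*\cup J_R$. Any other vertex lies on at most one path of $F^*$ and on at most one rung, and if it lies on both, then it is an end of the rung. So $F^*\cup H$ is subcubic.

For any two active children, more than $0.8k$ paths of $F^*$ contain an entry of each. Hence, if $|S|<k/2$, then all columns avoiding $S$ lie in one component of $H-S$. Any two such components share a column, so they form the required bramble.
\end{proof}

Next we treat a tower in which no linkage has to be preserved.

\begin{lemma}\label{lem:free}
Assume $\mathsf P(\ell,\rho)$. Then every tower $Q$ of height more than $\ell+\nu L$ has a subcubic subgraph with a bramble of order at least $g$ and depth at least $\rho$.
\end{lemma}
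\begin{proof}
We distinguish two cases.

\paragraph*{Case 1: some linkage is locked.}
Suppose that a linkage in $Q$ with $k\le w/2$ paths is locked by the children of a descendant $Q'$ of height more than $\ell$. If $k\ge w/160$, then Lemma~\ref{lem:cable} gives a bramble of order at least $w/320\ge g$.

Otherwise apply Lemma~\ref{lem:neck} in $Q'$, with $n=w^5$, to the middle $m/2$ children in the order. This is possible since $4k^2(w^5+2k)\le w^7/2\le m/2$. By averaging, the first $m/4$ children contain $w/4$ pins of one batch, and so do the last $m/4$ children. Join these pins by a linkage $F^+$ in $Q'$ with $w/4$ paths. In every rerouting of $F^+$ in $Q'$, each of the $w^5$ children given by Lemma~\ref{lem:neck} misses fewer than $4k<0.1\cdot w/4$ paths. So these children lock $F^+$, and Lemma~\ref{lem:cable} gives a bramble of order at least $w/8\ge g$.

\paragraph*{Case 2: there is no such linkage.}
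Now a descent step is available in every descendant of height more than $\ell$ that meets a given linkage in $Q$ with $w/2$ paths. So Lemma~\ref{lem:hub} applies to the children of one batch of $Q$, where $\cE_j$ is the family of descendants of height at least $\ell+jL$. Apply $\mathsf P(\ell,\rho)$ to each $R_i'$ and the one-edge path $z_iy_i$. We obtain a connected subcubic $J_i\subseteq R_i'$ with $\td(J_i)\ge\rho$ that contains $y_i$ with degree at most $2$. The extended bramble is as required.
\end{proof}

\begin{lemma}\label{lem:step}
Let $h=(\nu+1)L+1$. Then $\mathsf P(\ell,\rho)$ implies $\mathsf P(\ell+h,\rho+g/20)$.
\end{lemma}
\begin{proof}
Given $Q$ and $F$, perform descent steps from a tower to its children for as long as possible. After at most $L$ steps we have a rerouting of $F$ and a descendant $Q'$ of height more than $\ell+\nu L$ such that the set $F'$ of paths meeting $Q'$ is empty or locked by the children of $Q'$. The other paths are disjoint from $F'\cup Q'$, and we keep them unchanged. Note that $(Q')^{F'}\subseteq Q^F$. Let $k$ be the number of paths of $F'$.

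If $k>g/5$, apply Lemma~\ref{lem:cable} to $Q'$ and $F'$, and let $J$ be the component of $H$ containing the bramble. By Lemma~\ref{lem:gain}, $\td(J)\ge\rho+g/10-1\ge\rho+g/20$.

If $k\le g/5$, take a subcubic graph $W\subseteq Q'$ from Lemma~\ref{lem:free} and apply Lemma~\ref{lem:plug} to $F'$ and $W$. By Lemma~\ref{lem:gain} we get a rerouting $F^*$ of $F$ and a connected $J_0\subseteq W$ such that $F^*\cup J_0$ is subcubic and $\td(J_0)\ge\rho+3g/5-1$. If $J_0$ meets $F^*$, put $J=J_0$. Otherwise obtain $J$ from Lemma~\ref{lem:root} with the nonempty set $T=V(F^*)\cap V(Q)$. In both cases $F^*\cup J$ is subcubic and $\td(J)\ge\rho+3g/5-2\ge\rho+g/20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:td}]
Choose a width $w$ maximizing $w\ell$, where $\ell=\ell_w(G)$. Recall that $h=\Oh(\log^3t)$. If $w\ell\le ht$, then $\td(G)=\Oh(t\log^5t)$ by Theorem~\ref{thm:towers}. In this case a subcubic subgraph $W$ with $\td(W)\ge\tw(W)+1\ge t/\sigma$ suffices. So we may assume that $\ell>h$ and $\td(G)=\Oh(w\ell\log^2t)$.

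Suppose that $g\ge20$. Apply Lemma~\ref{lem:step} $\lfloor\ell/h\rfloor$ times, and use the resulting statement for $G$ and a one-vertex path. This gives a subcubic subgraph of treedepth at least
\[ \Big\lfloor\frac\ell h\Big\rfloor\cdot\frac g{20}=\Omega\Big(\frac{w\ell}{h\nu\sigma}\Big)=\Omega\Big(\frac{\td(G)}{\sigma\log^7t}\Big). \]

Suppose that $g<20$, so that $w=\Oh(\sigma\log^2t)$. A tower of height $\ell$ has a spanning tree of treedepth more than $\ell$: by induction, take such trees in two children and extend them to a spanning tree. By Theorem~\ref{thm:cnp}, $G$ contains a subcubic tree of treedepth at least $0.43\,\ell=\Omega(\td(G)/(\sigma\log^4t))$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pw}}\label{sec:pw}
For pathwidth, a long sequence of subgraphs brings no gain. We show instead that linkages are never locked at the scale given by Lemma~\ref{lem:scale}.

Put $M=4\nu L^2+2L+1$ and $\alpha=10240\,M\nu\sigma=\Oh(\sigma\log^6t)$. We prove by induction on the number of vertices that every connected $Q$ has a subcubic subgraph of pathwidth at least
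\begin{equation}\label{eq:goal}
(\pw(Q)-2Mt)/\alpha.
\end{equation}
This gives the theorem if $\pw(G)\ge4Mt$. Otherwise it is enough that $G$ has a subcubic subgraph of pathwidth at least $\max\{1,t/\sigma-1\}\ge t/(2\sigma)$.

We may assume that $\pw(Q)\ge2Mt$. Let $a,\theta,w$ be given by Lemma~\ref{lem:scale} for $\pi=\pw$.

\begin{claim}\label{cl:sweep}
Let $r>\theta$ and let $R\subseteq Q$ be connected with $\pw(R)\ge r+4aL$. Let $\cM$ be a largest family of disjoint connected subgraphs of $R$ of pathwidth at least $r$. Then no linkage with at most $a$ paths is locked by $\cM$ in $R$.
\end{claim}
\begin{proof}
Suppose otherwise. Order $\cM$ as in Lemma~\ref{lem:order} and divide it into intervals $I_1,\dots,I_q$ of $24a^3$ members, the last one possibly shorter. Mark one vertex in each member. For $1\le i<q$, let $A_i$ and $B_i$ be the sets of marked vertices of the members before and after $I_i$.

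There are no $10a$ disjoint paths from $A_i$ to $B_i$ in $R$. Otherwise Lemma~\ref{lem:neck} gives $4a$ members that each miss fewer than $4a$ of them. Any two of these members then meet more than $2a$ common paths. So for $|S|<2a$, those avoiding $S$ lie in one component of $R-S$. Any two such components share a member, so they form a bramble contradicting Lemma~\ref{lem:scale}(a).

Let $(C_i,D_i)$ be a separation of $R$ of minimum order with $A_i\subseteq C_i$ and $B_i\subseteq D_i$. Its order is less than $10a$. The sets $A_i$ increase and the sets $B_i$ decrease. So by submodularity we may replace $(C_i,D_i)$ by $(C_{i-1}\cup C_i,D_{i-1}\cap D_i)$ for $i=2,3,\dots$ in turn, which makes the separations nested. Add $(C_0,D_0)=(\emptyset,V(R))$ and $(C_q,D_q)=(V(R),\emptyset)$.

For $1\le i\le q$ put $X_i=V(R)\setminus(C_{i-1}\cup D_i)$. The neighbors of $X_i$ in $R$ lie in the separators with indices $i-1$ and $i$, and its marked vertices come from $I_{i-1}$ and $I_i$. So $X_i$ meets at most $48a^3+20a<m$ members of $\cM$. By the maximality of $\cM$ and Lemma~\ref{lem:scale}(b), we have $\pw(R[X_i])<r+2aL$. Add the two separators to all bags of an optimal path decomposition of $R[X_i]$, and concatenate over $i$. This shows that $\pw(R)<r+2aL+20a\le r+4aL$, a contradiction.
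\end{proof}

Put $\lambda=4aL^2$. By Claim~\ref{cl:sweep}, at most $L$ descent steps give the following.

\begin{claim}\label{cl:avoid}
Let $r>\theta$ and let $R\subseteq Q$ be connected with $\pw(R)\ge r+\lambda$. Then every linkage with at most $a$ paths has a rerouting in $R$ that avoids a connected subgraph of $R$ of pathwidth at least $r$.
\end{claim}

The children of the $w$-system in $Q$ have pathwidth at least $\theta+1+\nu\lambda$. Put $\rho=(\theta-2Mt)/\alpha-1$. By induction and Lemma~\ref{lem:root}, every connected subgraph of a child with pathwidth more than $\theta$ contains a connected subcubic graph of pathwidth at least $\rho$ in which a prescribed vertex has degree at most $1$. Since $a<4w=256\nu\sigma g$, the quantity~\eqref{eq:goal} is at most
\[ \rho+1+2Ma/\alpha\le\rho+1+g/20. \]

\paragraph*{Case 1: $g\ge20$.}
Let $\cE_j$ consist of the connected subgraphs of $Q$ of pathwidth at least $\theta+1+j\lambda$. By Claim~\ref{cl:avoid}, Lemma~\ref{lem:hub} applies to the children of one batch. For each $y_i\in V(W)$, take a connected subcubic $J_i\subseteq R_i'$ with $\pw(J_i)\ge\rho$ that contains $y_i$ with degree at most $1$. Let $H=W\cup\bigcup_iJ_i$.

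Consider a path decomposition of $H$. For each $i$, select a bag $V_i$ with the most vertices of $J_i$; it has at least $\rho+1$ of them. Some bag $V^*$ meets all elements of the extended bramble. Every element also meets a selected bag, and is connected. So the selected bags nearest to $V^*$ on its two sides (at most two bags, possibly $V^*$ itself) together meet all elements.

Let $S_i$ be obtained from $V_i$ by replacing, for every $j$, its vertices in $J_j$ by $y_j$. Then at most two of the sets $S_i$ together meet all elements of the bramble in $W$. So $|S_i|\ge g/2$ for some $i$, and $|V_i|\ge(\rho+1)+(|S_i|-1)$. Hence $\pw(H)\ge\rho+g/2-1\ge\rho+1+g/20$.

\paragraph*{Case 2: $g<20$.}
It suffices to reach pathwidth $\rho+2$. We use the following splitting step. Let $r>\theta$, let $R\subseteq Q$ be connected with $\pw(R)\ge r+\lambda+4a$, and let $x\in V(R)$. By Lemma~\ref{lem:scale}(b) with $j=2$, the graph $R-x$ contains disjoint connected subgraphs $R_1,R_2$ of pathwidth at least $r+\lambda$. Name them so that $x$ is joined to $R_1$ in $R-V(R_2)$.

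Take a shortest path in $R$ from $x$ to $R_2$, ending in $y_2$. By Claim~\ref{cl:avoid}, reroute it in $R_1$ to a path $P$ that avoids a connected $R_1'\subseteq R_1$ with $\pw(R_1')\ge r$. Add a shortest path in $R-V(R_2)$ from $R_1'$ to $P-y_2$, starting in $y_1$. We obtain a subcubic tree in which $x$ has degree at most $2$, and which meets $R_1'$ and $R_2$ only in its leaves $y_1$ and $y_2$.

Start in a child and repeat this step in $(R_1',y_1)$ and $(R_2,y_2)$, to depth four. This is possible as $4(\lambda+4a)\le\nu\lambda$. In each of the sixteen final subgraphs, attach a connected subcubic graph of pathwidth at least $\rho$ at the prescribed vertex. The union is subcubic.

We now use a standard fact (see, e.g.,~\cite{GJNW}). If a graph has three disjoint connected subgraphs of pathwidth at least $p$, any two of which are joined by a path avoiding the third, then its pathwidth is at least $p+1$. So every two levels of our construction raise the pathwidth by one, and we reach $\rho+2$. This finishes the proof of Theorem~\ref{thm:pw}.

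\section{Proof of Corollary~\ref{cor:induced}}\label{sec:induced}
We follow Korhonen~\cite{Kor}. Partition $V(G)$ into at most $\Delta^2+1$ classes such that the vertices of one class are at pairwise distance at least $3$. We process the classes in turn, maintaining an induced subgraph.

For every remaining vertex $v$ of the current class, contract $v$ together with its neighbors. This does not increase the treewidth, and it lowers $\pi+1$ by a factor of at most $\Delta+1$. Take a subcubic subgraph $H$ of the contracted graph from Theorem~\ref{thm:td} or~\ref{thm:pw}, and choose one original edge for each edge of $H$. Undo the contractions, and delete those neighbors of each $v$ that are not ends of chosen edges. The remaining induced subgraph has $H$ as a minor, and the vertices of the current class have degree at most $3$ in it.

After the last class the graph is subcubic, and $\pi+1$ has dropped by a factor of at most $\big(\Oh(\Delta\log^{\delta+7}t)\big)^{\Delta^2+1}$. If the result is edgeless, we take a single edge of $G$ instead. This proves the corollary.

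\section{Conclusions}
We have shown that subcubic subgraphs determine treedepth and pathwidth up to a factor polylogarithmic in the treewidth. Theorem~\ref{thm:cc} enters only through the number $\sigma$, so any improvement for treewidth carries over to both parameters. We have not tried to optimize the remaining powers of $\log t$. Can they be removed, so that the three parameters suffer the same loss up to a constant?

Our proofs are existential. The bramble in Lemma~\ref{lem:scale} is chosen by an extremal condition that refers to the parameter itself, so we do not obtain approximation algorithms. As a second open problem, we ask whether the subgraphs of Theorems~\ref{thm:td} and~\ref{thm:pw} can be found in randomized polynomial time, as the subgraph of Theorem~\ref{thm:cc} can.

\end{document}
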